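\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,geometry,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\chif}{\chi_f}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expe}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Every graph can be imitated]{Every graph can be imitated inside any graph of large fractional or topological chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every graph $H$, every graph $G$ of sufficiently large fractional chromatic number has a subgraph that is homomorphic to $H$ and has the same chromatic number as $H$. The same holds if instead the topological lower bound on $\chi(G)$ is large. Both thresholds are polynomial in $|V(H)|$, and the subgraph can be made to map to exactly the same small graphs as $H$. Consequently, each of these graphs contains a counterexample to the conjecture of Scott and Seymour on out-neighbourhoods in tournaments, a high-chromatic subgraph with fractional chromatic number at most $2+\varepsilon$, and a high-chromatic subgraph that maps to a graph of large girth. The method also extends theorems of Mohar and Wu and of Steiner on fractional chromatic number, from triangle-free graphs and graphs of large odd girth to arbitrary homomorphism targets.
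\end{abstract}

\maketitle

\section{Introduction}

\noindent Graphs of large chromatic number can look nearly bipartite in many different senses. For each such phenomenon one can ask whether it is confined to special constructions, or whether it occurs inside every graph that is hard to colour. The best-known question of this kind is the conjecture of Erd\H{o}s and Hajnal~\cite{Erd69} that sufficiently large chromatic number forces a subgraph of large girth and large chromatic number. R\"odl~\cite{Rod77} proved that it forces a triangle-free subgraph of large chromatic number, and Mohar and Wu~\cite{MW22} proved the analogue of this for the fractional chromatic number.\footnote{We have $\chif(G)\le r$ if some random independent set contains each vertex with probability at least $1/r$. By duality, this holds exactly when, for every non-negative weighting of the vertices, some independent set carries at least a $1/r$ fraction of the weight. All graphs are finite and simple, and logarithms are natural.} The conjecture itself was recently refuted (see Nguyen and Walczak~\cite{NW26}), while Steiner~\cite{Ste26} showed that it holds, for both $\chi$ and $\chif$, with odd girth in place of girth.

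Our starting point is a newer phenomenon. Scott and Seymour (see~\cite[Conj.~7]{HLTW19}) conjectured that if a graph $G$ of large chromatic number and a tournament $T$ have the same vertex set, then some out-neighbourhood of $T$ induces a high-chromatic subgraph of $G$. Gir\~ao, Hendrey, Illingworth, Lehner, Michel, Savery, and Steiner~\cite{GHI} found tournaments on Schrijver graphs in which every out-neighbourhood is bipartite. On the other hand, the conjecture is true for graphs of large fractional chromatic number~\cite[Sec.~4]{GHI}.

We show that these well-behaved graphs all contain counterexamples as subgraphs. The reason has little to do with tournaments: they contain examples of \emph{every} phenomenon that can be pulled back along homomorphisms.\footnote{A \emph{homomorphism} from $G$ to $H$ is a map $V(G)\to V(H)$ sending edges to edges. We write $G\to H$ if there is one.} So do the graphs whose chromatic number is large for topological reasons. To state this, let $\ind(G)$ be the $\mathbb{Z}_2$-index of the complex $\operatorname{Hom}(K_2,G)$, which is defined in Section~\ref{sec:top}. It satisfies $\chi(G)\ge\ind(G)+2$, and this inequality is at least as strong as the bound with which Lov\'asz~\cite{Lov78} proved Kneser's conjecture (see~\cite{BK06,MZ04}).

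\begin{theorem}\label{thm:main}
Let $q\ge2$ and $t\ge1$ be integers, and let $G$ be a graph with
\[
\chif(G)>900\,q^4t^3\log^2(4qt)\qquad\text{or}\qquad \ind(G)\ge 3q^2t .
\]
Then, for every $q$-vertex graph $H$, there is a spanning subgraph $G'$ of $G$ such that $G'\to H$ and, for every graph $F$ with at most $t$ vertices,
\[
G'\to F\quad\text{if and only if}\quad H\to F .
\]
In particular, if $t\ge\chi(H)-1$, then $\chi(G')=\chi(H)$.
\end{theorem}

This relation between $G'$ and $H$ is the one in the sparse incomparability lemma of Ne\v{s}et\v{r}il and R\"odl~\cite{NR89}, in the form given by Ne\v{s}et\v{r}il and Zhu~\cite{NZ04}. There $G'$ is constructed freely and has large girth, whereas here it must be found inside a graph over which we have no control. Two comments on the hypothesis are in order.
\begin{itemize}[noitemsep]
\item The fractional threshold has to grow polynomially in both parameters. For $q$, take $H=K_q$ and $G=F=K_{q-1}$. For $t$, take $H=K_3$ and let $G=F$ be a triangle-free graph on $t$ vertices with fractional chromatic number $\Omega(\sqrt{t/\log t})$, which exists by a theorem of Kim~\cite{Kim95}.
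\item Every $N$-vertex graph satisfies $\chi\le(1+\log N)\chif$~\cite{Lov75}, so the conclusion holds whenever $\chi(G)\ge C_{q,t}\log N$. We have not been able to remove the factor $\log N$, and so we do not obtain the conclusion for all graphs of large chromatic number.
\end{itemize}

Taking $H$ to be one of the graphs from~\cite{GHI} gives the result on tournaments.\footnote{For a set $U$ of vertices of a tournament $T$, we write $N_T^+(U)$ for the union of the out-neighbourhoods of the vertices of $U$.}

\begin{corollary}\label{cor:tournament}
For all positive integers $k$ and $s$ there is an $M$ with the following property. Every graph $G$ with $\chif(G)\ge M$ or $\ind(G)\ge M$ has a spanning subgraph $G'$ with $\chi(G')=k$, for which there is a tournament $T$ on $V(G)$ such that $G'[N_T^+(U)]$ is bipartite whenever $|U|\le s$.
\end{corollary}

Thus, if the Scott--Seymour conjecture holds in a class closed under subgraphs, then both $\chif$ and $\ind$ are bounded on that class. Other choices of $H$ give the following.

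\begin{corollary}\label{cor:others}
Let $k\ge2$ and $g\ge3$ be integers, and let $\varepsilon>0$. If $\chif(G)$ or $\ind(G)$ is sufficiently large, then
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item $G$ has a subgraph with chromatic number $k$ and fractional chromatic number at most $2+\varepsilon$, and
\item $G$ has a subgraph with chromatic number $k$ that is homomorphic to a graph of girth at least $g$.
\end{enumerate}
In \textup{(ii)} a threshold of $k^{\cO(g)}$ suffices.
\end{corollary}

Each of these conclusions implies large odd girth (in (i), once $\varepsilon$ is small). Steiner's theorem~\cite{Ste26} assumes only that $\chi(G)$ is large, but its method does not reach such targets. It covers the edges of a complete graph $K_m$ by few graphs of the desired kind, and uses the fact that $\chi$ is submultiplicative under unions. As $\chif$ is submultiplicative too, at least $\log m/\log\chif(H)$ graphs homomorphic to $H$ are needed, and so the chromatic number guaranteed in this way is at most $\chif(H)$. For the targets in Corollaries~\ref{cor:tournament} and~\ref{cor:others}(i), $\chif(H)$ does not grow with $k$.

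Finally, under the fractional hypothesis the subgraph can also inherit the fractional chromatic number of $H$.

\begin{theorem}\label{thm:frac}
For every graph $H$ and every $\varepsilon>0$, every graph of sufficiently large fractional chromatic number has a subgraph $G'$ with $G'\to H$, $\chi(G')=\chi(H)$, and $\chif(G')\ge(1-\varepsilon)\chif(H)$.
\end{theorem}

When $H$ has large girth and large fractional chromatic number~\cite{Erd59}, this contains the fractional theorems of Mohar and Wu and of Steiner mentioned above.

\section{Proofs of the main theorems}

\noindent All of our subgraphs come from a partition of $V(G)$ that behaves like a clique even after each part has been split into a bounded number of pieces. A \emph{$q$-labelling} of $G$ is a map $h\colon V(G)\to[q]$, and a \emph{partial $t$-colouring} is a map $c\colon V(G)\to[t]\cup\{*\}$, where $*$ stands for uncoloured. Neither map is required to be proper.

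\begin{definition}
The \emph{quotient} $Q(h,c)$ is the graph on $[q]\times[t]$ in which $(a,x)$ and $(b,y)$ are adjacent if $a\ne b$ and $G$ has an edge $uv$ with $(h(u),c(u))=(a,x)$ and $(h(v),c(v))=(b,y)$. The labelling $h$ is \emph{$t$-robust} if $Q(h,c)$ contains $K_q$ for every $c\colon V(G)\to[t]$.
\end{definition}

Every copy of $K_q$ in a quotient has the form $\{(a,f(a)) : a\in[q]\}$ for some $f\colon[q]\to[t]$. The next two lemmas are proved in Sections~\ref{sec:frac} and~\ref{sec:top}.

\begin{lemma}\label{lem:frac}
Let $q\ge2$ and $t\ge1$. If $\chif(G)>900\,q^4t^3\log^2(4qt)$, then $G$ has a $q$-labelling $h$ with the following property. If $c$ is a random partial $t$-colouring with $\prob(c(v)=*)\le1/(16q)$ for every vertex $v$, then $Q(h,c)$ contains $K_q$ with positive probability. In particular, $h$ is $t$-robust.
\end{lemma}

\begin{lemma}\label{lem:top}
Let $q\ge2$ and $t\ge1$. If $\ind(G)\ge3q^2t$, then $G$ has a $t$-robust $q$-labelling.
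\end{lemma}

Given a $q$-labelling $h$ and a graph $H$ on $[q]$, let $G(h,H)$ be the spanning subgraph of $G$ formed by the edges $uv$ with $h(u)h(v)\in E(H)$. Then $h$ is a homomorphism from $G(h,H)$ to $H$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify $V(H)$ with $[q]$. By Lemma~\ref{lem:frac} or Lemma~\ref{lem:top} there is a $t$-robust $q$-labelling $h$ of $G$. Set $G'\coloneqq G(h,H)$. As $G'\to H$, the graph $G'$ maps to every graph to which $H$ maps.

Conversely, let $c$ be a homomorphism from $G'$ to a graph $F$ with $V(F)\subseteq[t]$, and let $\{(a,f(a)):a\in[q]\}$ be a clique in $Q(h,c)$. Since $q\ge2$, every vertex of this clique is incident with an edge of the quotient, so every $f(a)$ is a value of $c$. If $ab\in E(H)$, then $G$ has an edge $uv$ whose ends have labels $a,b$ and colours $f(a),f(b)$. This edge belongs to $G'$, and therefore $f(a)f(b)\in E(F)$. Hence $f$ is a homomorphism from $H$ to $F$. The last assertion follows by letting $F$ be a complete graph.
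\end{proof}

For Theorem~\ref{thm:frac} we turn a fractional colouring into a random partial colouring with a bounded number of colours.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
We may assume that $V(H)=[q]$ with $q\ge2$ and that $\varepsilon<1$. Put $r\coloneqq\lceil2q\varepsilon^{-2}\log(16q)\rceil$ and $t\coloneqq2^r$, and identify $[t]$ with the set of subsets of $[r]$. Let $h$ be the labelling of $G$ given by Lemma~\ref{lem:frac}, and let $G'\coloneqq G(h,H)$. Since $t\ge q$, the previous proof gives $\chi(G')=\chi(H)$.

Let $p\coloneqq1/\chif(G')\ge1/q$. Take independent copies $I_1,\dots,I_r$ of a random independent set of $G'$ that contains each vertex with probability at least $p$. Define $c(v)\coloneqq\{j:v\in I_j\}$ if this set has at least $(1-\varepsilon)pr$ elements, and $c(v)\coloneqq*$ otherwise. By Chernoff's bound,
\[
\prob(c(v)=*)\le\exp(-\varepsilon^2pr/2)\le1/(16q).
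\]
So in some outcome $Q(h,c)$ has a clique $\{(a,f(a)):a\in[q]\}$. As before, every $f(a)$ is a value of $c$, and so $|f(a)|\ge(1-\varepsilon)pr$. If $ab\in E(H)$, then $f(a)$ and $f(b)$ are the colours of two adjacent vertices of $G'$, and hence are disjoint. Thus, for a uniformly random $j\in[r]$, the set $\{a:j\in f(a)\}$ is independent in $H$ and contains each vertex with probability at least $(1-\varepsilon)p$. This gives $(1-\varepsilon)\chif(H)\le\chif(G')$.
\end{proof}

The corollaries now follow by choosing $H$.

\begin{proof}[Proof of Corollary~\ref{cor:tournament}]
Deleting an edge lowers the chromatic number by at most one, so we may assume that $k\ge4$. By \cite[Thm.~2]{GHI} there are a graph $H$ with $\chi(H)=k$ and a tournament $T_0$ on $V(H)$ such that $H[N_{T_0}^+(W)]$ is bipartite whenever $|W|\le2s$. Every vertex of $T_0$ has an in-neighbour, as otherwise $\chi(H)\le3$.

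For large enough $M$, Theorem~\ref{thm:main} provides a spanning subgraph $G'$ with $\chi(G')=k$ and a homomorphism $h$ from $G'$ to $H$. Define $T$ by orienting the pair $uv$ as $T_0$ orients $h(u)h(v)$ if $h(u)\ne h(v)$, and arbitrarily otherwise. Given $U$ with $|U|\le s$, let $W$ consist of $h(U)$ together with one in-neighbour of each element of $h(U)$. Then $|W|\le2s$ and $h$ maps $N_T^+(U)$ into $N_{T_0}^+(W)$. Hence $G'[N_T^+(U)]$ is bipartite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:others}]
For (i), apply Theorem~\ref{thm:main} to the Kneser graph on the $\ell$-subsets of $[2\ell+k-2]$, where $\ell\ge k/\varepsilon$. It has chromatic number $k$~\cite{Lov78}, and every graph homomorphic to it has fractional chromatic number at most $2+(k-2)/\ell$. For (ii), use a graph with chromatic number $k$, girth at least $g$, and $k^{\cO(g)}$ vertices~\cite{Erd59}.
\end{proof}

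\section{Fractional chromatic number}\label{sec:frac}

\noindent Suppose that every labelling has a colouring whose quotient is $K_q$-free. We choose the labelling at random. The difficulty is that the colour of one vertex may depend on the labels of all the others. We therefore reveal the labels and colours of only a sparse random set of vertices, which carries too little information to predict most of the remaining labels. A vertex whose label cannot be predicted has a plausible colour for each label, and two of these $q$ possibilities are non-adjacent in the quotient. We show that the vertices which share such a pair of possibilities induce a sparse graph.

Reading approximate colourings off a small sample is an idea from property testing~\cite{GGR98,AK02}, and the entropy count is akin to the one used in correlation rounding~\cite{RT12}. Handling weights by listing the vertices in decreasing order of weight follows Mohar and Wu~\cite{MW16,MW22}. We write $\Ent$ for entropy and $I$ for mutual information, and recall that $\sum_iI(Y_i;Z)\le I(Y_1,\dots,Y_m;Z)$ whenever $Y_1,\dots,Y_m$ are independent.

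\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Set
\[
L\coloneqq\log(4qt),\qquad M\coloneqq900\,q^4t^3L^2,\qquad\delta\coloneqq\frac1{56qL},\qquad\gamma\coloneqq\frac1{4qt},\qquad K\coloneqq\Bigl\lceil\frac{L}{\delta\gamma}\Bigr\rceil,
\]
and note that $K\le225\,q^2tL^2$. Since $\chif(G)>M$, there is a non-negative weighting of $V(G)$ with total weight $1$ in which every independent set has weight less than $1/M$. Identify $V(G)$ with $[n]$ so that the weights satisfy $w_1\ge\dots\ge w_n$. In particular, $w_1<1/M$.

Suppose that the lemma fails. Choose $h$ uniformly from all $q$-labellings, and then choose $c$ from a distribution witnessing that $h$ does not have the required property. Discard outcomes of probability zero. Then $Q\coloneqq Q(h,c)$ is always $K_q$-free, and $\prob(c(i)=*)\le1/(16q)$ for all $i$. Write $X_i\coloneqq(h(i),c(i))$. Independently of $(h,c)$, form a set $S\subseteq[n]$ by including each vertex independently with probability $\delta$. For $1\le i\le n+1$ let
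\[
Z_i\coloneqq\bigl(Q,\ S\cap[i-1],\ (X_j)_{j\in S\cap[i-1]}\bigr),
\]
so that $Z_i$ is determined by $Z_{i+1}$. For $i\in[n]$ and $(a,x)\in[q]\times[t]$, define the random variable
\[
p_i(a,x)\coloneqq\prob\bigl(X_i=(a,x)\bigm|Z_i\bigr).
\]
An \emph{earlier neighbour} of $i$ is a neighbour $j$ of $i$ in $G$ with $j<i$. Call the vertex $i$ \emph{bad} if at least one of the following holds, and \emph{good} otherwise.
\begin{enumerate}[label=(B\arabic*),noitemsep]
\item $\prob(h(i)=a\mid Z_i)<1/(2q)$ for some $a\in[q]$.
\item $\prob(c(i)=*\mid Z_i)>1/(4q)$.
\item For some $(b,y)\in[q]\times[t]$, at least $K$ earlier neighbours $j$ of $i$ satisfy $p_j(b,y)\ge\gamma$, but no earlier neighbour $j$ of $i$ satisfies both $j\in S$ and $X_j=(b,y)$.
\end{enumerate}
We claim that, for each of these conditions, the vertices satisfying it have expected weight at most $1/4$.

For (B1), let $m\in[n]$. The labels are independent of each other and of $S$, so
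\[
\sum_{i\le m}I(h(i);Z_i)\le\sum_{i\le m}I(h(i);Z_{m+1})\le I(h;Z_{m+1})\le\Ent\bigl(Z_{m+1}\bigm|S\cap[m]\bigr)\le\tfrac12q^2t^2+\delta mL .
\]
In the last step we used that $Q$ takes at most $2^{\binom{qt}2}$ values and that each $X_j$ takes at most $q(t+1)\le4qt$ values. Multiplying by $w_m-w_{m+1}\ge0$, where $w_{n+1}\coloneqq0$, and summing over $m$ gives
\begin{equation}\label{eq:leak}
\sum_{i}w_i\,I(h(i);Z_i)\le\tfrac12q^2t^2w_1+\delta L\le\frac1{28q}.
\end{equation}
Let $\varphi(r)\coloneqq r\log r-r+1$. This function is non-negative on $[0,\infty)$ and exceeds $1/7$ on $[0,1/2]$. Since $h(i)$ is uniform,
\[
I(h(i);Z_i)=\expe\Bigl[\frac1q\sum_{a\in[q]}\varphi\bigl(q\,\prob(h(i)=a\mid Z_i)\bigr)\Bigr]\ge\frac1{7q}\,\prob\bigl(i\text{ satisfies (B1)}\bigr).
\]
Together with~\eqref{eq:leak}, this proves the claim for (B1).

For (B2), the claim follows from Markov's inequality, as $\prob(c(i)=*)\le1/(16q)$.

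For (B3), fix $i$ and $(b,y)$, and let $E_j$ be the event that $j\in S$ and $X_j=(b,y)$. This event is determined by $Z_{j+1}$. Whether $j\in S$ is independent of $(Z_j,X_j)$, so $\prob(E_j\mid Z_j)=\delta p_j(b,y)$. Taking conditional expectations one factor at a time, from the last to the first, we see that
\[
Y\coloneqq\prod_{j}\frac{1-\mathbf 1_{E_j}}{1-\delta p_j(b,y)}
\]
has expectation $1$, where the product is over the earlier neighbours of $i$. If $(b,y)$ witnesses (B3) for $i$, then $Y\ge(1-\delta\gamma)^{-K}\ge e^{L}=4qt$. By Markov's inequality and a union bound over the $qt$ choices of $(b,y)$, the vertex $i$ satisfies (B3) with probability at most $1/4$. This completes the proof of the claim.

Now fix an outcome in which the good vertices have total weight at least $1/4$, and let $i$ be good. Since (B1) and (B2) fail, for each $a\in[q]$ we have $\sum_{x\in[t]}p_i(a,x)\ge1/(4q)$, and so there is an $f(a)\in[t]$ with $p_i(a,f(a))\ge\gamma$. The $q$ pairs $(a,f(a))$ do not form a clique in $Q$. Hence there are pairs $(a,x)$ and $(b,y)$ with $a\ne b$, non-adjacent in $Q$, such that
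\[
p_i(a,x)\ge\gamma\qquad\text{and}\qquad p_i(b,y)\ge\gamma .
\]
Choose one such quadruple $(a,x,b,y)$ and call it the \emph{type} of $i$.

No earlier neighbour $j$ of $i$ has both $j\in S$ and $X_j=(b,y)$. Indeed, suppose that $j$ does. As $p_i(a,x)>0$, there is an outcome with the same value of $Z_i$ in which $X_i=(a,x)$. That outcome has the same quotient $Q$ and still has $X_j=(b,y)$. The edge $ij$ then makes $(a,x)$ and $(b,y)$ adjacent in $Q$, which is a contradiction.

Since (B3) fails, it follows that fewer than $K$ earlier neighbours $j$ of $i$ have $p_j(b,y)\ge\gamma$. In particular, $i$ has fewer than $K$ good earlier neighbours of its own type. The good vertices of any one type can therefore be properly coloured with $K$ colours, greedily. There are at most $q^2t^2$ types, so some independent set has weight at least
\[
\frac1{4q^2t^2K}\ge\frac1M,
\]
contrary to the choice of the weights.
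\end{proof}

\section{The topological bound}\label{sec:top}

\noindent Let $B(G)$ be the set of pairs $(\alpha,\beta)$ of probability distributions on $V(G)$ such that every vertex in the support of $\alpha$ is adjacent to every vertex in the support of $\beta$. The two supports are then disjoint. This compact subset of $\R^{V(G)}\times\R^{V(G)}$ is the usual realisation of $\operatorname{Hom}(K_2,G)$. A map $g$ from $B(G)$ to a Euclidean space is \emph{odd} if $g(\beta,\alpha)=-g(\alpha,\beta)$, and $\ind(G)$ is the least $d\ge-1$ for which there is a continuous odd map $B(G)\to\R^{d+1}\setminus\{0\}$.

A large index is known to force large complete bipartite subgraphs~\cite{CLSW04}, and related bounds force colourful ones in every proper colouring~\cite{ST06}. We need a single labelling for which the complete bipartite subgraphs with all labels on both sides form a family of large index. To find it we place the vertices on a line and sort the points of $B(G)$ by their quantiles. The final step is the standard covering argument which bounds the index of a space in terms of the fibres of a map to $\R^m$.

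\begin{proof}[Proof of Lemma~\ref{lem:top}]
Suppose that $G$ has no $t$-robust $q$-labelling. Identify $V(G)$ with $[n]$, associate the open interval $J_v\coloneqq(v-1,v)$ with the vertex $v$, and let $m\coloneqq2q-2$. For a distribution $\alpha$ on $[n]$, let $\hat\alpha$ be the probability measure on $[0,n]$ whose density on $J_v$ is
\[
\Bigl(1-\frac1{2q}\Bigr)\alpha(v)+\frac1{2qn}.
\]
Let $z(\alpha)=(z_1,\dots,z_m)$ list, in increasing order, the points that cut $[0,n]$ into $2q-1$ intervals of equal $\hat\alpha$-measure. The density is at least $1/(2qn)$, so $z(\alpha)$ is well defined and depends continuously on $\alpha$. Each of the intervals has measure $1/(2q-1)>1/(2q)$, and so its interior meets $J_v$ for some $v$ in the support of $\alpha$.

Let $X$ be the compact set of all $(\alpha,\beta)\in B(G)$ with $z(\alpha)=z(\beta)$, and let $Z\subseteq\R^m$ be the compact set of these common values. For $z\in Z$, write $X_z$ for the set of $(\alpha,\beta)\in X$ with $z(\alpha)=z$.

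We first show that for each $z\in Z$ there is a continuous odd map $g_z\colon B(G)\to\R^{qt}$ with no zero in $X_z$. Let $I_1,\dots,I_{2q-1}$ be the open intervals into which $z$ cuts $(0,n)$, in order. Take any $(\alpha,\beta)\in X_z$. Each $I_j$ meets the interval of a vertex in the support of $\alpha$ and the interval of a vertex in the support of $\beta$. These vertices are distinct, so no $I_j$ is contained in a single $J_v$. Consequently, each $J_v$ meets at most one of $I_1,I_3,\dots,I_{2q-1}$. Define a $q$-labelling $h$, depending only on $z$, by setting $h(v)\coloneqq a$ if $J_v$ meets $I_{2a-1}$, and $h(v)\coloneqq1$ if there is no such $a$. Then, for every $(\alpha,\beta)\in X_z$, all $q$ labels occur in the support of $\alpha$.

Since $h$ is not $t$-robust, there is a map $c\colon V(G)\to[t]$ for which $Q(h,c)$ is $K_q$-free. Let $V_{a,x}$ be the set of vertices with label $a$ and colour $x$, and define
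\[
g_z(\alpha,\beta)\coloneqq\bigl(\alpha(V_{a,x})-\beta(V_{a,x})\bigr)_{(a,x)\in[q]\times[t]} .
\]
Suppose that $g_z$ vanishes at some $(\alpha,\beta)\in X_z$. For each $a$, choose $f(a)$ with $\alpha(V_{a,f(a)})>0$. Then also $\beta(V_{a,f(a)})>0$. For $a\ne b$, a vertex of $V_{a,f(a)}$ in the support of $\alpha$ is adjacent to a vertex of $V_{b,f(b)}$ in the support of $\beta$. So the pairs $(a,f(a))$ form a copy of $K_q$ in $Q(h,c)$, which is a contradiction.

It remains to combine these maps. For $z\in Z$, let $U_z$ be the set of $z'\in Z$ such that $g_z$ has no zero in $X_{z'}$. This set contains $z$. It is open in $Z$, because its complement is a continuous image of the compact set $X\cap g_z^{-1}(0)$. By the Lebesgue number lemma, there is a $\rho>0$ such that, for every cube $C$ of side $\rho$ that meets $Z$, the set $C\cap Z$ lies in some $U_z$. For each such $C$, fix one such $z$ and put $g_C\coloneqq g_z$.

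For $0\le i\le m$, consider the open cubes of the grid with vertex set $\bigl(\rho\mathbb Z+\frac{\rho i}{m+1}\bigr)^m$, and let $\mathcal C_i$ be the finite family of those that meet $Z$. The cubes in $\mathcal C_i$ are pairwise disjoint. Each of the $m$ coordinates of a point belongs to $\rho\mathbb Z+\frac{\rho i}{m+1}$ for at most one $i$, so every point of $Z$ lies in a cube of at least one of the $m+1$ families. Define
\[
\Phi_i(\alpha,\beta)\coloneqq\sum_{C\in\mathcal C_i}\dist\Bigl(\frac{z(\alpha)+z(\beta)}2,\ \R^m\setminus C\Bigr)\,g_C(\alpha,\beta)
\]
and
\[
\Phi(\alpha,\beta)\coloneqq\bigl(z(\alpha)-z(\beta),\ \Phi_0(\alpha,\beta),\dots,\Phi_m(\alpha,\beta)\bigr).
\]
The map $\Phi$ is continuous and odd. Its first block is non-zero outside $X$. If $(\alpha,\beta)\in X$, choose $i$ and $C\in\mathcal C_i$ with $z(\alpha)\in C$. Then $\Phi_i(\alpha,\beta)$ is a positive multiple of $g_C(\alpha,\beta)$, which is non-zero. So $\Phi$ has no zero, and
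\[
\ind(G)+1\le m+(m+1)qt\le3q^2t,
\]
contrary to the hypothesis.
\end{proof}

\section{Closing remarks}

\noindent The main question that we leave open is whether the two hypotheses of Theorem~\ref{thm:main} can be replaced by a bound on the chromatic number alone.

\begin{question}\label{q:all}
For all $q$ and $t$, does every graph of sufficiently large chromatic number have a $t$-robust $q$-labelling?
\end{question}

A positive answer would imply Steiner's odd-girth theorem. A negative answer needs graphs of unbounded chromatic number on which $\chif$ and $\ind$ are both bounded. We do not know the answer even for $q=3$. In that case the question is whether, for each triangle-free graph $F$, every graph of sufficiently large chromatic number has a $3$-colourable subgraph with no homomorphism to $F$.

The following consequence of a positive answer to Question~\ref{q:all} may be easier to prove. By Corollary~\ref{cor:tournament}, only classes with bounded $\chif$ and bounded $\ind$ remain.

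\begin{question}
Does the Scott--Seymour conjecture fail in every class of graphs that is closed under subgraphs and has unbounded chromatic number?
\end{question}

Finally, our results concern where counterexamples occur, and not how small they can be. They do not settle the conjecture from~\cite{GHI} that an $N$-vertex graph in which all out-neighbourhoods of some tournament are bipartite has chromatic number $o(\log N)$.

\end{document}
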